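\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Proof of Non-Integrability of the Kepler\\
and the Two-Body Problems on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stachowiak and Maciejewski [\textit{SIGMA} \textbf{17} (2021), 074, arXiv:2103.10495] showed that the Kepler and the two-body problems on the Heisenberg group are not Liouville integrable with rational first integrals. We prove their theorems without differential Galois theory or computer algebra. Integrability would force a polynomial relation of bounded degree along every solution, and no such relation holds near the vertical axis. The two-body problem follows from the Kepler problem by averaging, for all masses at once.
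\end{abstract}

\section{Introduction}

A Kepler problem can be posed in any space that supplies a kinetic energy and a Laplacian with a fundamental solution. Montgomery and Shanbrom \cite{MS} posed it on the Heisenberg group, that is, on $\mathbb{R}^3$ with the product
\begin{equation*}
(x_1,y_1,z_1)\cdot(x_2,y_2,z_2)=\Big(x_1+x_2,\ y_1+y_2,\ z_1+z_2+\frac12(x_1y_2-x_2y_1)\Big).
\end{equation*}
The sub-Riemannian metric and Folland's fundamental solution \cite{Folland} give the Hamiltonian $H=K-\kappa/\rho$, where $\kappa\neq0$ and
\begin{equation*}
K=\frac12\Big(p_x-\frac12yp_z\Big)^2+\frac12\Big(p_y+\frac12xp_z\Big)^2,\qquad
\rho=\sqrt{(x^2+y^2)^2+16z^2}.
\end{equation*}
The angular momentum $p_\theta=xp_y-yp_x$ is conserved. At zero energy the system is integrable, and its orbits are described in \cite{DS,DuSk,MS}.

Stachowiak and Maciejewski \cite{SM} proved that the full system is not integrable, and that the same is true for a class of potentials $W(z,\rho)$ and for the two-body problem. As they explain in \cite[Section~2]{SM}, these results concern first integrals which are rational in the coordinates, the momenta and $\rho$. Their proof uses the Morales--Ramis theorem \cite{MR}, adapted to algebraic Hamiltonians, a factorisation of the variational equations, and Rehm's determination of the Galois group of the parabolic cylinder equation \cite{Rehm}. The mass ratio $-1$ is treated separately, with the Singer--Ulmer conditions \cite{SU} and a computer calculation involving an equation of order ten.

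We give a proof which needs none of these tools. We keep from \cite{SM} the idea of looking near the solutions that rest on the $z$-axis, which were found in \cite{MS}, and we meet the same linear equation \eqref{eq:w}. The two-body problem requires no linear equation of its own: a large vertical momentum pins the first body, and the second one then performs Kepler motion around it.

\section{The Kepler problem}

This section treats one body in a general potential, of which the Kepler potential is a special case. We start with a necessary condition for integrability.

Let $H$ be holomorphic on a connected open set $\Omega\subset\CC^{2n}$. A meromorphic function on $\Omega$ is \emph{algebraic} if it is algebraic over the field of rational functions. We call $H$ \emph{integrable} if it has $n$ algebraic first integrals in involution whose differentials are independent at a generic point. Once a branch of $\rho$ is chosen, this includes integrability in the sense of \cite{SM}. Solutions of Hamilton's equations are always taken for $0\le t\le1$, with values in $\Omega$.

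We say that continuous functions $\varphi_1,\dots,\varphi_m$ on $[0,1]$ are \emph{$D$-dependent} if $P(\varphi_1,\dots,\varphi_m)\equiv0$ for some nonzero complex polynomial $P$ of degree at most $D$. This property survives multiplication of the $\varphi_j$ by nonzero constants. It also \emph{survives uniform limits}: normalise the coefficient vectors of the polynomials to unit length, and take a convergent subsequence.

\begin{Lemma}\label{lem:dep}
Let $H$ be integrable, and let $I_1,\dots,I_k$ be independent polynomial first integrals such that the matrix $(\{I_i,I_j\})$ has rank at most $2r$. Let $f_1,\dots,f_m$ be polynomials which commute with all the $I_j$, where $m>n-k+r$. Then there is a $D$ such that $f_1,\dots,f_m$ are $D$-dependent along every solution.
\end{Lemma}

\begin{proof}
Let $F_1,\dots,F_n$ be the integrals in involution. At a generic point the space $L=\bigcap\ker\mathrm{d}F_i$ is Lagrangian. Let $S$ be the span of the Hamiltonian vector fields of the $I_j$ at that point. Its symplectic complement $S^\perp=\bigcap\ker\mathrm{d}I_j$ has dimension $2n-k$, and $\dim(S\cap S^\perp)\ge k-2r$. So the symplectic space $S^\perp/(S\cap S^\perp)$ has dimension at most $2(n-k+r)$. The image of $L\cap S^\perp$ in it is isotropic, hence of dimension less than $m$. As $\mathrm{d}f_1,\dots,\mathrm{d}f_m$ vanish on $S$, they are linearly dependent on $L\cap S^\perp$, that is, modulo the $\mathrm{d}F_i$ and $\mathrm{d}I_j$.

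The transcendence degree of a family of algebraic functions equals the generic rank of their differentials (the Jacobian criterion). Therefore $f_1,\dots,f_m$ satisfy a relation
\begin{equation*}
\sum_{|\alpha|\le D}c_\alpha f_1^{\alpha_1}\cdots f_m^{\alpha_m}=0,\qquad c_\alpha\in\CC(F_1,\dots,F_n,I_1,\dots,I_k),
\end{equation*}
in which one coefficient is $1$. The $c_\alpha$ are first integrals. Along a solution which starts away from their poles, we get a relation with constant coefficients for small $t$, and by analyticity for all $t$. Every other solution is a uniform limit of these.
\end{proof}

The lemma joins two known principles: algebraic first integrals confine trajectories to algebraic varieties \cite{Bonnet,Pereira}, and integrability passes to the reduced system \cite{Zung}. The second ingredient is a special case of Siegel's theorem on Bessel functions, here of order $1/4$. We include the classical argument, see \cite{Siegel}.

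\begin{Lemma}[Siegel]\label{lem:w}
If $a\neq0$ and $w$ is a nonzero solution of
\begin{equation}\label{eq:w}
\ddot w+a^2t^2w=0,
\end{equation}
then $t$, $w$, $\dot w$ are algebraically independent over $\CC$.
\end{Lemma}

\begin{proof}
First we show that $u=\dot w/w$ is not algebraic, for any nonzero solution $w$. The function $w$ is entire and its zeros are simple. If $u$ were algebraic then, being meromorphic on $\CC$, it would be rational, and so equal to a polynomial plus $\sum_{j=1}^N(t-t_j)^{-1}$ with $N\ge0$. The equation $\dot u+u^2=-a^2t^2$ forces this polynomial to be $\lambda t$ with $\lambda^2=-a^2$. The constant terms at infinity then give $\lambda(1+2N)=0$, which is impossible.

Now suppose that $P(t,w,\dot w)=0$ with $P(t,X,Y)$ irreducible. The polynomial
\begin{equation*}
\dot P:=\partial_tP+Y\partial_XP-a^2t^2X\partial_YP
\end{equation*}
vanishes on $(t,w,\dot w)$ too. It is divisible by $P$, for otherwise $(t,w,\dot w)$ would lie on an algebraic curve and $u$ would be algebraic. Write $\dot P=QP$. The operation $P\mapsto\dot P$ respects the grading by degree in $(X,Y)$. Hence $Q\in\CC[t]$, and the highest homogeneous part $R$ of $P$ satisfies $\dot R=QR$.

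Since $R$ has positive degree in $(X,Y)$, the binary form $R(0,X,Y)$ has a zero other than $(0,0)$. Let $v$ be the solution of \eqref{eq:w} with these initial data. The function $\varphi=R(t,v,\dot v)$ satisfies $\dot\varphi=Q\varphi$ and $\varphi(0)=0$, so it vanishes identically. Thus $R(t,1,\dot v/v)=0$, contrary to the first paragraph.
\end{proof}

The last assertion of the next theorem is \cite[Theorem~2.3]{SM}. The first one will be used again for two bodies.

\begin{Theorem}\label{thm:one}
Let $H=K+V$, where $V(x,y,z)=W(z,\rho)$ with $W$ rational, and suppose that
\begin{equation}\label{eq:con}
2a:=\frac{\partial V}{\partial z}(0,0,c)\neq0
\end{equation}
for some nonzero $c\in\CC$. Then for every $D$ there is a solution along which
\begin{equation}\label{eq:f}
f_1=p_z,\qquad f_2=x^2+y^2,\qquad f_3=xp_x+yp_y
\end{equation}
are not $D$-dependent. Consequently $H$ is not integrable. In particular, it is not Liouville integrable with first integrals rational in $(x,y,z,\rho,p_x,p_y,p_z)$.
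\end{Theorem}

\begin{proof}
Near $(0,0,c)$ each branch of $\rho$ is a holomorphic function of $s=(x^2+y^2)^2$ and $z$; we use the branch for which \eqref{eq:con} holds. Moving $c$ slightly if necessary, we may assume that the denominator of $W$ is nonzero at this point. Thus $V=U(s,z)$ with $U$ holomorphic near $(0,c)$. We take $\Omega=B\times\CC^3$, where $B$ is a small ball around $(0,0,c)$.

Expanding the squares gives
\begin{equation*}
H=\frac12\big(p_x^2+p_y^2\big)+\frac18p_z^2\big(x^2+y^2\big)+\frac12p_zp_\theta+U(s,z).
\end{equation*}
On the level $p_\theta=0$ the third term only rotates $(x,y)$ and $(p_x,p_y)$ with angular velocity $p_z/2$. Hence
\begin{equation*}
(x,y)=\eps w\,(\cos\theta,\sin\theta),\qquad (p_x,p_y)=\eps\dot w\,(\cos\theta,\sin\theta)
\end{equation*}
defines a solution of Hamilton's equations whenever
\begin{equation}\label{eq:eps}
\ddot w=-\frac14p_z^2w-4\eps^2w^3U_s,\qquad
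\dot z=\frac14\eps^2p_zw^2,\qquad
\dot p_z=-U_z,\qquad
\dot\theta=\frac12p_z,
\end{equation}
with the derivatives of $U$ evaluated at $(\eps^4w^4,z)$. We choose the initial data $w=1$, $z=c$ and $\dot w=p_z=\theta=0$.

For $\eps=0$ we get $z=c$, $p_z=-2at$, and $w=w_0$, a nonzero solution of \eqref{eq:w}. By continuous dependence on parameters, for small $\eps$ the solution exists on $[0,1]$ and stays in $\Omega$, and
\begin{equation*}
\big(f_1,\ \eps^{-2}f_2,\ \eps^{-2}f_3\big)\longrightarrow\big({-2at},\ w_0^2,\ w_0\dot w_0\big)
\end{equation*}
uniformly as $\eps\to0$. The three limits are algebraically independent by Lemma~\ref{lem:w}. Since $D$-dependence survives uniform limits, it must fail for all sufficiently small $\eps\neq0$.

Finally, the functions \eqref{eq:f} are invariant under rotations, so they commute with the integral $p_\theta$. Lemma~\ref{lem:dep} with $n=3$, $k=1$, $r=0$, $m=3$ shows that $H$ is not integrable.
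\end{proof}

On the axis the Kepler potential equals $\mp\kappa/(4z)$, so it satisfies \eqref{eq:con}.

\begin{Corollary}
The Kepler--Heisenberg problem is not Liouville integrable with rational first integrals.
\end{Corollary}

\begin{Remark}
The argument also applies to each complex level $H=h\neq0$ of the Kepler problem separately. Suppose that this irreducible variety carries two independent rational first integrals in involution. Their common level sets are Lagrangian, and with $L$ their tangent space the proof of Lemma~\ref{lem:dep} goes through on $H=h$. Take $c=-\kappa/(4h)$ and the branch of $\rho$ equal to $4z$ on the axis, and replace the initial value $z=c$ by $z=c\sqrt{1-\eps^4/(16c^2)}$. Then all the solutions given by \eqref{eq:eps} have energy $h$. Their limit is unchanged, so we reach the same contradiction.
\end{Remark}

\section{Two-body problem}

On the Heisenberg group the usual reduction of two bodies to one is not available \cite{MS}. We shall see that the Kepler problem is nevertheless a limit of the two-body problem, and a limit is all that Lemma~\ref{lem:dep} requires.

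Bodies with nonzero masses $m_1$, $m_2$ and positions $g_j=(x_j,y_j,z_j)$ have the Hamiltonian
\begin{equation}\label{eq:two}
H=\frac{K_1}{m_1}+\frac{K_2}{m_2}+V\big(g_1^{-1}\cdot g_2\big),
\end{equation}
where $K_j$ is $K$ in the variables of the $j$th body. The gravitational case is $V=-\kappa m_1m_2/\rho$, but we allow any $V$ as in Theorem~\ref{thm:one}. The domain $\Omega$ is given by $g_1^{-1}\cdot g_2\in B$. After multiplying $H$ by $m_2$ and renaming the potential, we have $H=\nu K_1+K_2+V$ with $\nu=m_2/m_1$.

Left translations and rotations give the first integrals
\begin{alignat*}{2}
I_1&=\sum_{j=1}^2\Big(p_{x_j}+\frac12y_jp_{z_j}\Big),\qquad&
I_2&=\sum_{j=1}^2\Big(p_{y_j}-\frac12x_jp_{z_j}\Big),\\
I_3&=p_{z_1}+p_{z_2},\qquad&
I_4&=\sum_{j=1}^2\big(x_jp_{y_j}-y_jp_{x_j}\big).
\end{alignat*}
They are independent: at $g_1=0$ the translations move $g_1$ in three independent directions, whereas the rotation fixes $g_1$ and moves a generic $g_2$. Since $I_3$ commutes with all of them, the skew-symmetric matrix $(\{I_i,I_j\})$ has rank at most $2$.

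We use the translation-invariant variables $\xi=(x,y,z,p_x,p_y,p_z)$ and $v_\pm$, where
\begin{gather*}
(x,y,z)=g_1^{-1}\cdot g_2=\Big(x_2-x_1,\ y_2-y_1,\ z_2-z_1-\frac12(x_1y_2-x_2y_1)\Big),\\
p_x=p_{x_2}-\frac12y_1p_{z_2},\qquad p_y=p_{y_2}+\frac12x_1p_{z_2},\qquad p_z=p_{z_2},\\
v_\pm=\Big(p_{x_1}-\frac12y_1p_{z_1}\Big)\pm\ii\Big(p_{y_1}+\frac12x_1p_{z_1}\Big).
\end{gather*}
Together with $g_1$ and $I_3$ they are coordinates on the phase space. The components of $\xi$ have canonical brackets among themselves, and
\begin{equation*}
\{v_+,v_-\}=2\ii(I_3-p_z),\qquad
Z_\pm(\xi):=\{\xi,v_\pm\}=\Big({-1},\ \mp\ii,\ \frac{-y\pm\ii x}{2},\ \mp\frac{\ii p_z}{2},\ \frac{p_z}{2},\ 0\Big).
\end{equation*}
The Hamiltonian becomes $H=H_0(\xi)+\frac\nu2v_+v_-$, where $H_0=K+V$ is the one-body Hamiltonian of Theorem~\ref{thm:one}. If $Z_0(\xi)$ denotes the one-body vector field, the equations of motion are
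\begin{equation*}
\dot\xi=Z_0+\frac\nu2(v_+Z_-+v_-Z_+),\qquad
\dot v_\pm=\pm\ii\nu(I_3-p_z)v_\pm-\mathrm{d}H_0(Z_\pm).
\end{equation*}
Each of their solutions lifts to a solution in $\Omega$, by the quadratures $\dot x_1\pm\ii\dot y_1=\nu v_\pm$ and $\dot z_1=\frac12(x_1\dot y_1-y_1\dot x_1)$.

We fix $I_3=\omega/\nu$, with $\omega$ real and large, and put $v_\pm=\ee^{\pm\ii\omega t}u_\pm$. Then
\begin{equation}\label{eq:fast}
\dot\xi=Z_0+\frac\nu2\big(\ee^{\ii\omega t}u_+Z_-+\ee^{-\ii\omega t}u_-Z_+\big),\qquad
\dot u_\pm=\mp\ii\nu p_zu_\pm-\ee^{\mp\ii\omega t}\,\mathrm{d}H_0(Z_\pm).
\end{equation}
Deleting the oscillating terms leaves the one-body problem and two scalar linear equations:
\begin{equation}\label{eq:slow}
\dot\xi=Z_0(\xi),\qquad \dot u_\pm=\mp\ii\nu p_zu_\pm.
\end{equation}

The following theorem contains both Theorem~3.1 and Theorem~3.2 of \cite{SM}.

\begin{Theorem}\label{thm:two}
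For all nonzero masses $m_1$, $m_2$, and every potential as in Theorem~\ref{thm:one}, the two-body problem \eqref{eq:two} is not integrable.
\end{Theorem}

\begin{proof}
Suppose that it is. The functions $f_1$, $f_2$, $f_3$ of $\xi$ given by \eqref{eq:f}, and
\begin{equation*}
f_4=(x-\ii y)v_+,
\end{equation*}
are invariant under translations and rotations, so they commute with $I_1,\dots,I_4$. By Lemma~\ref{lem:dep} with $n=6$, $k=4$, $r=1$, $m=4$, there is a $D\ge1$ such that they are $D$-dependent along every solution. Theorem~\ref{thm:one} provides a one-body solution along which $f_1$, $f_2$, $f_3$ are not $D$-dependent; in particular $x^2+y^2\not\equiv0$ on it. We extend it to a solution $\eta=(\xi,u_+,u_-)$ of \eqref{eq:slow} with $u_\pm(0)=1$.

Let $\eta_\omega$ solve \eqref{eq:fast} with the same initial data. Then $\eta_\omega\to\eta$ uniformly on $[0,1]$, by the usual averaging estimate \cite{SVM}, which we recall. As long as $|\eta_\omega-\eta|\le\delta$, for a small fixed $\delta$, the derivative $\dot\eta_\omega$ is bounded independently of $\omega$. Integration by parts then shows that the integrals of the oscillating terms of \eqref{eq:fast} over $[0,t]$ are $O(1/\omega)$, and Gronwall's inequality gives $|\eta_\omega-\eta|=O(1/\omega)$. For large $\omega$ the distance $\delta$ is therefore never reached, and the estimate holds on all of $[0,1]$.

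Along $\eta_\omega$ there is a relation
\begin{equation*}
\sum_{j=0}^DP_j^\omega(f_1,f_2,f_3)\,f_4^j=0
\end{equation*}
of degree at most $D$, whose coefficient vector has unit length. On some sequence $\omega\to\infty$ the polynomials $P_j^\omega$ converge to polynomials $P_j$, not all zero. Since $f_4=\ee^{\ii\omega t}(x-\ii y)u_+$, it follows that $\sum_j\ee^{\ii j\omega t}\varphi_j(t)\to0$ uniformly, where
\begin{equation*}
\varphi_j=P_j(f_1,f_2,f_3)\,\big((x-\ii y)u_+\big)^j
\end{equation*}
is evaluated along $\eta$. By the Riemann--Lebesgue lemma,
\begin{equation*}
\sum_j\int_0^1|\varphi_j|^2\,\mathrm{d}t
=\lim\int_0^1\Big|\sum_j\ee^{\ii j\omega t}\varphi_j\Big|^2\mathrm{d}t=0.
\end{equation*}
The analytic function $(x-\ii y)u_+$ is not identically zero, so every $P_j(f_1,f_2,f_3)$ vanishes along $\eta$. This contradicts the choice of the one-body solution.
\end{proof}

\section{Concluding remarks}

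Both non-integrability results come down to the fact that $1+2N\neq0$ for an integer $N$, in the proof of Lemma~\ref{lem:w}. Two limits, $\omega\to\infty$ and $\eps\to0$, lead from two bodies to one and from one body to equation \eqref{eq:w}. The mass ratio enters only through $\nu\neq0$, which is why the value $-1$ needs no special treatment. The proof also gives slightly more than \cite{SM} states: the integrals may be algebraic, and the two bodies may interact through any potential of Theorem~\ref{thm:one}.

Two questions raised in \cite{SM} lie outside this argument. Potentials which are constant on the axis give $a=0$, where Lemma~\ref{lem:w} fails. Transcendental meromorphic first integrals are not excluded, here or in \cite{SM}, because they need not impose any polynomial relation on the solutions.

\end{document}
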